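\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\MLD}{MLD}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Optimal Maximal Large Deviations and Recurrence Times in Weakly Chaotic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to absolute constants, the best maximal large deviation estimate that follows from an arbitrary rate of decay of correlations and an arbitrary tail of the observable. We also prove the exact converse of Young's theorem for local diffeomorphisms with positive Lyapunov exponents: correlations decay as $O(n^{-\beta})$ if and only if there is an aperiodic Gibbs-Markov-Young structure with tail $O(n^{-\beta-1})$.
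\end{abstract}

\tableofcontents

\section{Introduction}

Let $f$ preserve an ergodic probability measure $\mu$, let $\phi$ have zero mean, and put $S_n\phi:=\sum_{0\le i<n}\phi\circ f^i$. By Birkhoff's theorem, the \textbf{maximal large deviation}
\[
\MLD(N,\epsilon):=\mu\Big(\sup_{n\ge N}\Big|\frac{S_n\phi}{n}\Big|>\epsilon\Big)
\]
tends to zero as $N\to\infty$. Its speed is usually deduced from decay of correlations against bounded functions, that is, from a bound
\[
\|P^k\phi\|_1\le\rho(k),
\]
where $P$ is the transfer operator.

Suppose that $\phi$ is bounded. For $\rho(k)\approx k^{-\beta}$, Melbourne \cite{M} proved that $\mu(|S_N\phi|>\epsilon N)\precsim N^{-\beta}$, and Bunimovich and Su \cite[Theorem 3.1]{BS} proved that $\MLD(N,\epsilon)\precsim N^{-\beta}$. For $\rho(k)\approx e^{-k^\theta}$, Aimino and Freitas \cite{AF} obtained the bound $\exp(-cN^{\theta/(1+\theta)})$ and asked whether this exponent is optimal. Recently Alves, Matias and Melbourne \cite[Theorem A]{AMM} treated invertible maps, with the bounds $\epsilon^{-p}N^{-\beta}$, where $p>\max\{2,2\beta\}$, and $\exp(-cN^{\theta/2})$.

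Our main result (Theorems \ref{mld} and \ref{optimal}) gives the optimal estimate for every rate $\rho$ and every integrable tail of $\phi$, for invertible and non-invertible maps. When $|\phi|\le1$ it says that, for an absolute constant $c_0>0$,
\begin{equation}\label{logform}
\sum_{0\le k<\epsilon N}\log\Big(1+\frac{\rho(k)}{w}\Big)\le c_0\epsilon^2N
\quad\Longrightarrow\quad \MLD(N,\epsilon)\le w .
\end{equation}
If $\rho\le 1$, $\epsilon N\ge1$, $\epsilon$ and $w$ are small, and the sum exceeds a large multiple of $\epsilon^2N$, then some mixing system has $\MLD(N,\epsilon)\ge w$. The applications are the following.
\begin{enumerate}
\item Corollary \ref{rates} contains \cite[Theorem 3.1]{BS} and extends it to unbounded observables and to slower than polynomial rates. It finds the optimal dependence on $\epsilon$, and it replaces the exponent $\theta/2$ of \cite{AMM} by $\theta/(1+\theta)$.
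\item Corollary \ref{af} shows that the exponent in the theorem of \cite{AF} cannot be improved.
\item Young \cite{Y} showed that a Gibbs-Markov-Young (GMY) structure with tail $n^{-\beta-1}$ yields decay of correlations $n^{-\beta}$. Starting from this decay, the paper \cite{AFLV} recovered the tail $n^{-\beta+1}$, and \cite{BS} recovered $n^{-\beta}$, which \cite{AMM} records as the best result available. Theorem \ref{converse} recovers $n^{-\beta-1}$ for local diffeomorphisms and every $\beta>0$.
\end{enumerate}
We do not treat GMY structures for maps with critical or singular sets, or with (stretched) exponential tails.

Section \ref{notation} fixes the notation. The estimate is proved in Section \ref{upper} and its optimality in Section \ref{lower}. Section \ref{gmy} is devoted to GMY structures.

\section{Definitions and Notations}\label{notation}

Throughout, $(\mathcal M,\mu)$ is a Lebesgue probability space and $f$ preserves $\mu$.
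\begin{enumerate}
\item $a\precsim b$ means $a\le Cb$ for a constant $C$, whose dependence may be shown by subscripts. We write $a\approx b$ if $a\precsim b\precsim a$.
\item $a^*$ is the nonincreasing rearrangement of $|a|$ on $(0,1]$. For a nonincreasing $A\ge0$ we write $a\prec A$ if $\int_0^ta^*\le\int_0^tA$ for all $t$. Equivalently, $\int(|a|-s)^+d\mu\le\int_0^1(A-s)^+$ for all $s\ge0$. This holds, for instance, if $\mu(|a|>A(u))\le u$ for all $u$.
\item The relation $a\prec A$ is preserved by sums, by composition with $f$ and by conditional expectations. If $a\prec A$ and $B\ge0$ is nonincreasing, the inequalities of Hardy-Littlewood and of Hardy \cite[Chapter 2]{BeS} give
\begin{equation}\label{HL}
\int_E|ab|\,d\mu\le\int_0^{\mu(E)}a^*b^*,\qquad \int_0^ta^*B\le\int_0^tAB .
\end{equation}
\item The maximal ergodic theorem gives $\epsilon t\le\int_0^ta^*$ for $t=\mu(\sup_n|S_na|/n>\epsilon)$. Hence
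\begin{equation}\label{hopf}
\int_0^wa^*<\epsilon w\quad\Longrightarrow\quad\mu\Big(\sup_{n\ge1}\frac{|S_na|}{n}>\epsilon\Big)<w .
\end{equation}
\end{enumerate}

\begin{definition}[Transfer operators and memory]
The transfer operator is defined by $\int g\,P\phi\,d\mu=\int g\circ f\cdot\phi\,d\mu$ for all $g\in L^\infty$. If $f$ is invertible, we fix a $\sigma$-algebra $\mathcal A$ with $f^{-1}\mathcal A\subseteq\mathcal A$ and put
\[
E_k:=\mathbb E[\,\cdot\,|f^{-k}\mathcal A]\quad(k\in\mathbb Z),\qquad
\D_k\phi:=|E_k\phi|+|\phi-E_{-k}\phi|\quad(k\ge0).
\]
A non-invertible map is replaced by its natural extension, with $\mathcal A$ the original $\sigma$-algebra. Then $\D_k\phi=|P^k\phi|\circ f^k$.
\end{definition}

\begin{definition}[Profiles]
Let $Q:(0,1]\to[0,\infty)$ be nonincreasing, integrable and not identically zero. Let $\rho(k)$, $k\ge0$, be nonincreasing with limit $0$. We say that $\phi$ has profile $(Q,\rho)$ if $\phi\prec Q$ and $\|\D_k\phi\|_1\le\rho(k)$ for all $k\ge0$. Put
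\begin{gather*}
H(u):=\int_0^uQ,\qquad \tau(u):=\#\{k\ge0:\rho(k)>H(u)\},\\
\Gamma(x,w):=\int_0^1\frac{Q(u)\min\{\tau(u)Q(u),x\}}{u+w}\,du .
\end{gather*}
\end{definition}
The function $\tau$ is finite and nonincreasing, and
\begin{equation}\label{tauid}
\int_0^tQ\,\one_{\{\tau>k\}}=\min\{H(t),\rho(k)\}.
\end{equation}

\section{A Theorem on Maximal Large Deviations}\label{upper}

In this section we prove the main estimate and work out explicit rates. A comparison with earlier inequalities closes the section.

\begin{theorem}[Maximal large deviations]\label{mld}
Let $\epsilon>0$, $N\ge1$, $w\in(0,1)$ and $c_0=10^{-5}$. Then $\MLD(N,\epsilon)\le w$ in each of the following cases.
\begin{enumerate}[(a)]
\item $\phi$ has profile $(Q,\rho)$ and $\Gamma(\epsilon N,w)\le c_0\epsilon^2N$.
\item $|\phi|\le1$ and $\displaystyle\sum_{0\le k<\epsilon N}\int_0^1\frac{(\D_k\phi)^*(u)}{u+w}\,du\le c_0\epsilon^2N$.
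\end{enumerate}
\end{theorem}

\begin{remark}
For $Q=1$ we have $\min\{\tau(u),x\}\le\sum_{k<x}\one_{\{u<\rho(k)\}}$, so (a) gives (\ref{logform}). Part (b) covers the $L^p$ hypothesis of \cite{BS}. Ergodicity is not needed.
\end{remark}

The proof rests on two lemmas. In both, $q\ge1$, $\delta>0$, and $\xi\prec2Q$ is a bounded function of one of two types:
\begin{enumerate}[(A)]
\item $E_0\xi=\xi$ and $E_q\xi=0$. In this case $Z:=\sum_{0\le k<q}|E_k\xi|\circ f^{-k}$.
\item $E_{-q}\xi=\xi$ and $E_0\xi=0$. In this case $Z:=\sum_{0\le k<q}|\xi-E_{-k}\xi|\circ f^{k}$.
\end{enumerate}
We put
\[
W:=\sup_{n\ge0}(S_n\xi-n\delta),\qquad I(t):=\int_0^tQZ^* .
\]

\begin{lemma}\label{step}
For all $y\ge0$ and $h>0$,
\[
\delta\,\mu(W>y+h)\le\frac8h\,I\big(\mu(W>y)\big).
\]
\end{lemma}
\begin{proof}
For either type, $\xi$ is orthogonal to $\xi\circ f^j$ when $j\ge q$. So $S_n\xi/n\to0$ in $L^2$, hence almost surely by Birkhoff's theorem, and $W$ is finite. It satisfies $W=(\xi-\delta+W\circ f)^+$. Therefore $|W-W\circ f|\le|\xi|+\delta$, and for $s\ge0$
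\[
(W-s)^+-(W-s)^+\circ f\le(\xi-\delta)\one_{\{W>s\}} .
\]
The left side is a bounded coboundary, so its integral is zero. Thus
\begin{equation}\label{garsia}
\delta\,\mu(W>s)\le\int_{\{W>s\}}\xi\,d\mu .
\end{equation}
Put $t=\mu(W>y)$, $g(z)=\min\{(z-y)^+/h,1\}$ and $G=g(W)$. Averaging (\ref{garsia}) over $s\in[y,y+h]$ gives $\delta\mu(W>y+h)\le\int G\xi\,d\mu$. It remains to bound this integral by $8I(t)/h$. We may assume that $t>0$.

\emph{Type (A).} Here $G$ is $\mathcal A$-measurable, so $\int G\circ f^q\cdot\xi\,d\mu=0$. By telescoping,
\begin{align*}
\int G\xi\,d\mu&=\sum_{k<q}\int(G-G\circ f)\circ f^k\cdot E_k\xi\,d\mu\le\int|G-G\circ f|\,Z\,d\mu\\
&\le\frac1h\int\big(\one_{\{W>y\}}+\one_{\{W\circ f>y\}}\big)(|\xi|+\delta)Z\,d\mu .
\end{align*}
Let $E$ be either of the two sets, so that $\mu(E)=t$. By (\ref{HL}), $\int_E|\xi|Z\,d\mu\le2I(t)$. By (\ref{garsia}), $\delta\le2H(t)/t$. Since $Q$ and $Z^*$ are nonincreasing, Chebyshev's integral inequality gives
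\[
\delta\int_EZ\,d\mu\le\frac2t\int_0^tQ\int_0^tZ^*\le2I(t).
\]
Adding these bounds settles this type.

\emph{Type (B).} The difference $\xi\circ f^j-E_0(\xi\circ f^j)=(\xi-E_{-j}\xi)\circ f^j$ vanishes for $j\ge q$. Hence $|W-W'|\le Z$ for the $\mathcal A$-measurable function $W':=\sup_n(E_0S_n\xi-n\delta)$. Take two copies of $\mathcal M$ which are conditionally independent given $\mathcal A$, and mark functions on the second copy by a tilde. The copies share $W'$, so $|W-\tilde W|\le Z+\tilde Z$. Also $\mathbb E[\tilde G\xi]=\int E_0G\cdot E_0\xi\,d\mu=0$. Therefore
\[
\int G\xi\,d\mu=\mathbb E[(G-\tilde G)\xi]\le\frac1h\,\mathbb E\Big[\big(\one_{\{W>y\}}+\one_{\{\tilde W>y\}}\big)|\xi|(Z+\tilde Z)\Big].
\]
By (\ref{HL}), each of the four resulting expectations is at most $2I(t)$.
\end{proof}

\begin{lemma}\label{tail}
For every $w\in(0,1)$,
\[
\mu\Big(W>\frac{288}{\delta}\int_0^1\frac{QZ^*}{u+w}\,du\Big)\le\frac w8 .
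\]
\end{lemma}
\begin{proof}
If $I\equiv0$, then $W=0$ by Lemma \ref{step}. Otherwise put $y_0=0$ and $y_{j+1}=y_j+16\cdot2^jI(2^{-j})/\delta$. Lemma \ref{step} and induction give $\mu(W>y_j)\le2^{-j}$. Let $J$ be the least integer with $2^{-J}\le w/8$. For $u\in(0,1)$,
\[
\sum_{0\le j<J,\ u\le2^{-j}}2^j\le2\min\Big\{\frac1u,\frac8w\Big\}\le\frac{18}{u+w}.
\]
Hence $y_J\le\frac{288}\delta\int_0^1\frac{QZ^*}{u+w}du$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mld}]
Put $x=\epsilon N$. In each case we choose $q\ge0$ and a bounded $\phi'\prec Q$, and define
\[
\phi_1=E_0\phi'-E_q\phi',\qquad\phi_2=E_{-q}\phi'-E_0\phi',\qquad\phi_3=\phi-\phi_1-\phi_2 .
\]
If $q=0$, then $\phi_1=\phi_2=0$. Otherwise $\pm\phi_1$ is of type (A) and $\pm\phi_2$ is of type (B). Up to composition with powers of $f$, the terms of the corresponding sums $Z$ are the absolute values of
\[
b_k=E_k\phi'-E_q\phi'\qquad\text{and}\qquad e_k=E_{-q}(\phi'-E_{-k}\phi'),\qquad0\le k<q .
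\]
We shall show that, for both sums $Z$,
\begin{equation}\label{goal}
\int_0^1\frac{QZ^*}{u+w}\,du\le6c_0\epsilon x,\qquad\text{and}\qquad\int_0^w\phi_3^*<\frac{\epsilon w}6 .
\end{equation}
This is enough. Indeed, apply Lemma \ref{tail} to $\pm\phi_1,\pm\phi_2$ with $\delta=\epsilon/6$. Since $288\cdot36c_0<1/6$, outside a set of measure $w/2$ we have $|S_n\phi_i|\le\epsilon n/6+x/6\le\epsilon n/3$ for $i=1,2$ and all $n\ge N$. By (\ref{hopf}), outside another such set $|S_n\phi_3|\le\epsilon n/3$ for all $n$.

\emph{Case (a).} If $H(w)<\epsilon w$, the theorem follows from (\ref{hopf}). Otherwise choose $v<w$ with $H(v)=\epsilon w/20$, and put $M=Q(v)$ and $q=\tau(v)$. Then $qM\le x$, for otherwise $\Gamma(x,w)\ge xH(v)/(2w)=\epsilon x/40$. Let $\phi'=\max\{-M,\min\{\phi,M\}\}$. We have
\[
\|\phi-\phi'\|_1\le\int_0^1(Q-M)^+\le H(v),\qquad\rho(q)\le H(v)<\rho(k)\quad(k<q).
\]
Thus $\|\phi_3\|_1\le\rho(q)+2H(v)\le3\epsilon w/20$, which gives the second part of (\ref{goal}).

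For $k<q$, the functions $b_k$ and $e_k$ are bounded by $2M$, are $\prec2Q$, and have $L^1$ norms at most $4\rho(k)$. By (\ref{tauid}) they are $\prec4Q\one_{\{\tau>k\}}$. Hence $Z\le2qM$ and $Z\prec4\min\{\tau,q\}Q$. Writing $Q=(Q-M)^++\min\{Q,M\}$ and using (\ref{HL}), we get
\[
\int_0^1\frac{QZ^*}{u+w}du\le2\int_0^1\frac{qM(Q-M)^+}{u+w}du+4\int_0^1\frac{Q\min\{Q,M\}\min\{\tau,q\}}{u+w}du .
\]
Where $Q(u)>M$ we have $u<v$, and so $qM\le\min\{\tau Q,x\}$. Everywhere we have $\min\{Q,M\}\min\{\tau,q\}\le\min\{\tau Q,x\}$. So the right side is at most $6\Gamma(x,w)$.

\emph{Case (b).} Take $Q=1$, $\phi'=\phi$ and $q=\lceil x\rceil$. For every $k<q$, both $b_k$ and $e_k$ are $\prec2(\D_k\phi)^*$. With (\ref{HL}) this gives the first part of (\ref{goal}). Moreover,
\[
\phi_3=E_qE_k\phi+(1-E_{-q})(\phi-E_{-k}\phi)\prec3(\D_k\phi)^* .
\]
Summing over $k<q$ gives $q\int_0^w\phi_3^*\le6c_0\epsilon xw$, and the second part follows.
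\end{proof}

\begin{corollary}[Explicit rates]\label{rates}
Let $\epsilon\le1$, $N\ge2$ and $\beta>0$. In items 1--4, $\phi$ has profile $(Q,\rho)$.
\begin{enumerate}
\item If $Q=1$ and $\rho(k)=(k+1)^{-\beta}$, then
\[
\MLD(N,\epsilon)\precsim_\beta N^{-\beta}\cdot\begin{cases}\epsilon^{-1-\beta},&\beta<1,\\ \epsilon^{-2}\log(e/\epsilon),&\beta=1,\\ \epsilon^{-2\beta},&\beta>1.\end{cases}
\]
\item If $Q=1$ and $0<\rho(k)\precsim\rho(2k)$, then $\MLD(N,\epsilon)\precsim_{\epsilon,\rho}\rho(N)$.
\item If $Q(u)=u^{-1/r}$ with $r>1$, $\rho(k)=(k+1)^{-\beta}$ and $b:=\frac{2\beta+r-1}{r\beta}$, then
\[
\MLD(N,\epsilon)\precsim_{\epsilon,r,\beta}\begin{cases}N^{-1/b},&b<1,\\N^{-1}\log N,&b=1,\\N^{-\beta(r-1)/(\beta+r-1)},&b>1.\end{cases}
\]
\item If $Q(u)=\log^\kappa(e/u)$ and $\rho(k)=e^{-\lambda k^\theta}$, where $\kappa\ge0$ and $\lambda,\theta>0$, then for some $c=c_{\kappa,\lambda,\theta}>0$
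\[
\MLD(N,\epsilon)\precsim\exp\big(-c(\epsilon^2N)^{\gamma}\big),\qquad\gamma:=\frac{\theta}{1+\theta+2\kappa\theta}.
\]
\item If $|\phi|\le1$ and $\|\D_k\phi\|_p^p\le C_\phi k^{-\beta}$ for $k\ge1$, where $p\ge1$ and $p>\beta$, then
\[
\MLD(N,\epsilon)\precsim_{p,\beta}\max\{1,C_\phi\}\,\epsilon^{-p-\beta}N^{-\beta}.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
Put $x=\epsilon N$. In items 1 and 5 we may assume that $x\ge1$, since otherwise the bounds are trivial. In each item we bound the left side of the relevant condition and solve for $w$.

1. The sum in (\ref{logform}) is at most $\int_0^{2x}\log(1+s^{-\beta}/w)\,ds$. In the three cases this is $\precsim x^{1-\beta}/w$, $\precsim(1+\log(1+xw))/w$ and $\precsim w^{-1/\beta}$, respectively.

2. For some $K,s>0$ we have $\rho(k)\le K\rho(N)(N/(k+1))^s$ when $k<N$. With $w=L\rho(N)$, the sum in (\ref{logform}) is at most $N\int_0^1\log(1+Kt^{-s}/L)\,dt$. This is below $c_0\epsilon^2N$ for large $L$.

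3. Here $\tau Q\precsim u^{-a}$ with $a=b-1/r$. Thus $\Gamma(x,w)\precsim w^{-b}$ if $b<1$. Otherwise bound $u+w$ below by $w$ and split the integral at $u=x^{-1/a}$. For large $x$ this gives $\Gamma\precsim w^{-1}\log x$ if $b=1$, and $\Gamma\precsim w^{-1}x^{1-(1-1/r)/a}$ if $b>1$.

4. Here $\tau\precsim\log^{1/\theta}(e/u)$, so $\Gamma\le\int_0^1\frac{\tau Q^2}{u+w}du\precsim\log^{1/\gamma}(e/w)$.

5. By H\"older's inequality, the sum in Theorem \ref{mld}(b) is
\[
\precsim_pw^{-1/p}\sum_{k<x}\|\D_k\phi\|_p\precsim_{p,\beta}\big(\max\{1,C_\phi\}/w\big)^{1/p}x^{1-\beta/p}.\qedhere
\]
\end{proof}

\begin{remark}
Integrating item 5 in $\epsilon$ gives $\|\sup_{n\ge N}|S_n\phi|/n\|_s^s\precsim N^{-\beta}$ for all $s>p+\beta$. The case $s=2p$ is \cite[Theorem 3.1]{BS}. We claim no optimality in $\epsilon$ for item 5: when $p>\max\{2,2\beta\}$, the paper \cite{AMM} obtains $\epsilon^{-p}$ under that hypothesis.

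The use of the functions $Q$ and $\tau Q$ comes from Rio \cite{Rio} and Dedecker and Doukhan \cite{DD}. The maximal inequality of Dedecker and Merlev\`ede \cite{DM} essentially corresponds to replacing $u+w$ by $w$ in $\Gamma$. For non-invertible maps it already yields the rates of item 1 with $\beta<1$ (see \cite[Theorem 1.4]{DGM}) and of item 3 with $b\ge1$. Inequality (\ref{garsia}) is Garsia's argument for the maximal ergodic theorem \cite{G}, and $W$ is the stationary waiting time of queueing theory.
\end{remark}

\section{Optimality of the Estimate}\label{lower}

We now show that only the constant can be improved in Theorem \ref{mld}(a). Some restriction on $\epsilon$ is needed, since $\MLD(N,\epsilon)=0$ for $\epsilon\ge\|\phi\|_\infty$. We normalize $Q\ge1$ and take $\epsilon$ small.

\begin{theorem}[Optimality]\label{optimal}
Let $C_0=2\cdot10^4$, and let $(Q,\rho)$ be a profile with $Q\ge1$. Suppose that
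\[
\epsilon,w\le1/C_0,\qquad\Gamma(\epsilon N,w)\ge C_0\epsilon^2N .
\]
Then there are a mixing one-sided countable Markov shift, a function $\phi$ of the first symbol with profile $(Q,\rho)$, and $n\ge N$, such that $\mu(|S_n\phi|>\epsilon n)\ge w$.

Moreover, given a sequence of such triples $(\epsilon_i,N_i,w_i)$ and weights $p_i>0$ with $\sum p_i\le1$, there are a single such system and observable, and $n_i\ge N_i$, with $\mu(|S_{n_i}\phi|>\epsilon_in_i)\ge p_iw_i$ for all $i$.
\end{theorem}

A \emph{block of type} $(a,l)$ is a string of $l$ equal entries, which are $a$ or $-a$ according to a fair sign. A \emph{pattern} of length $L$ is a random string $Y_1,\dots,Y_L$ with finitely many outcomes, written from left to right and made of blocks and zeros. The position and type of each block may depend on all earlier random choices. Its sign is tossed afresh when the block begins.

Let $\pi_j$ be the expected fraction of the $L$ places covered by blocks of the $j$-th type $(a_j,l_j)$. The pattern is \emph{admissible} if there are disjoint intervals $I_j\subseteq(0,1]$ such that
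\begin{equation}\label{adm}
a_j\le Q\ \text{ and }\ l_j\le\tau\ \text{ on }I_j,\qquad\pi_ja_j\le6\int_{I_j}Q .
\end{equation}

\begin{lemma}\label{pattern}
Under the assumptions of Theorem \ref{optimal}, there is an admissible pattern of length $L\ge N$ with $\mathbb P(|Y_1+\dots+Y_L|>2\epsilon L)\ge6w$.
\end{lemma}
\begin{proof}
Put $x=\epsilon N$ and $w'=48w$. Then $\Gamma(x,w')\ge\Gamma(x,w)/48\ge400\epsilon x$. Let
\[
u_j=2^{-j},\quad I_j=(u_{j+1},u_j],\quad Q_j=Q(u_j),\quad\tau_j=\tau(u_j),\quad r_j=\tau_jQ_j .
\]
Define $J$ by $u_{J+1}<w'\le u_J$, and let $j_0\le\infty$ be the first $j>J$ with $r_j>4x$. Bounding the integrand of $\Gamma$ on $(u_j,u_{j-1}]$ by its value at $u_j$, we get $\Gamma(x,w')\le\Sigma_1+\Sigma_2+\Sigma_3$, where
\[
\Sigma_1=\sum_{1\le j\le J}Q_jr_j,\qquad\Sigma_2=\frac1{w'}\sum_{J<j<j_0}u_jQ_jr_j,\qquad\Sigma_3=\frac{2x}{w'}H(u_{j_0}).
\]
(Here $\Sigma_3=0$ if $j_0=\infty$.) One of the three is at least $130\epsilon x$. In each case we obtain the probability $w'/8=6w$.

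\emph{Case 1: $\Sigma_1\ge130\epsilon x$.} Let $m_j$ be the largest odd integer not exceeding $(Q_j/6\epsilon)^2$, and put
\[
L=\sum_{1\le j\le J}m_j\tau_j\ge\frac{\Sigma_1}{108\epsilon^2}\ge N .
\]
The pattern is written in rounds $j=1,\dots,J$. Round $j$ writes $m_j$ blocks of type $(Q_j,\tau_j)$. If $\tau_j=0$ these are empty, but their signs are still tossed. If the sum $\sigma_j$ of the $m_j$ signs is positive, we go on to the next round. Otherwise we fill the remaining places with zeros. Round $j$ is played with probability $2^{1-j}=4|I_j|$, so (\ref{adm}) holds.

All $J$ sums are positive with probability $2^{-J}\ge w'$. Given this event, the total has the law of $T=\sum_jr_j|\sigma_j|$ with independent $\sigma_j$. Put $A=\sum_jr_j\sqrt{m_j}\ge6\epsilon L$. Khintchine's inequality gives $\mathbb ET\ge A/\sqrt2$, and Minkowski's gives $\mathbb ET^2\le A^2$. By the Paley-Zygmund inequality, $T\ge A/\sqrt8>2\epsilon L$ with probability at least $1/8$.

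\emph{Case 2: $\Sigma_2\ge130\epsilon x$.} Take $L=N$. For $J<j<j_0$ with $\tau_j\ge1$, put $\lambda_j=Nu_j/(2w'\tau_j)$. With probability $w'$ write $\lfloor\lambda_j\rfloor$ blocks of type $(Q_j,\tau_j)$ for every such $j$. All other entries are zero. The blocks fit, because $\sum_j\lambda_j\tau_j\le Nu_J/(2w')<N$. Also $\pi_j\le|I_j|$, so (\ref{adm}) holds.

Since $\lambda_{j+1}\le\lambda_j/2$, the numbers $\lambda_j<1$ have sum at most $2$. So, when the blocks are written, the total $T$ has variance
\[
s^2=\sum_j\lfloor\lambda_j\rfloor r_j^2\ge\frac12\sum_j\lambda_jr_j^2-(4x)^2=\frac{N\Sigma_2}4-16x^2>16x^2 .
\]
As $\mathbb ET^4\le3s^4$, the Paley-Zygmund inequality gives $|T|\ge s/2>2x$ with probability at least $3/16$.

\emph{Case 3: $\Sigma_3\ge130\epsilon x$.} Then $H(u_{j_0})\ge\epsilon w'$. Take $L=N$, $a=\min\{Q_{j_0},4x\}$ and $l=\lfloor4x/a\rfloor$. We have $1\le l\le\min\{\tau_{j_0},N\}$ and $2x<al\le4x$. With probability $w'$ write one block of type $(a,l)$, and let all other entries be zero. Since $w'al/N\le4\epsilon w'$, condition (\ref{adm}) holds with the interval $(0,u_{j_0}]$.
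\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
It suffices to prove the second statement. Take the pattern of Lemma \ref{pattern} for the $i$-th triple, with length $L_i$. Add $L_i$ zeros on each side of it and call the result an \emph{episode} of kind $i$. An episode of kind $0$ is a single zero. Concatenate independent episodes, choosing kind $i\ge1$ with probability proportional to $p_i/(6L_i)$ and kind $0$ with probability proportional to $1-\sum p_i/2$.

Let $\omega_t$ record the kind of the current episode, the position in it, and the random choices made in it so far. This is an irreducible, aperiodic, positive recurrent Markov chain. In the stationary regime it spends the fraction $p_i/2$ of the time in episodes of kind $i$. Let $X_t$ be the entry written at time $t$, which is a function of $\omega_t$.

Let $f$ be the shift $(\omega_0,\omega_{-1},\dots)\mapsto(\omega_{-1},\omega_{-2},\dots)$, and let $\phi=X_0$. Then $P^k\phi=\mathbb E[X_k|\omega_0]$. Because signs are fresh, this equals $X_0$ if the times $0$ and $k$ lie in one block, and it vanishes otherwise. Blocks of the $j$-th type of the $i$-th pattern occupy the fraction $p_i\pi_{ij}/6$ of the time. By (\ref{adm}) and (\ref{tauid}), for $k,s\ge0$,
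\begin{gather*}
\|P^k\phi\|_1\le\sum_i\frac{p_i}6\sum_{j:\,l_{ij}>k}\pi_{ij}a_{ij}\le\int_{\{\tau>k\}}Q\le\rho(k),\\
\int(|\phi|-s)^+d\mu=\sum_{i,j}\frac{p_i}6\pi_{ij}a_{ij}\Big(1-\frac s{a_{ij}}\Big)^+\le\int_0^1(Q-s)^+ .
\end{gather*}
So $\phi$ has profile $(Q,\rho)$.

Finally, put $n_i=2L_i$. With probability $p_i/6$, time $0$ lies in the first third of an episode of kind $i$. In that event $X_0+\dots+X_{n_i-1}$ is the total of its pattern. This sum has the same law as $S_{n_i}\phi$, so $\mu(|S_{n_i}\phi|>\epsilon_in_i)\ge p_iw_i$.
\end{proof}

\begin{corollary}\label{af}
For every $\theta>0$ there are a mixing system, an observable with $|\phi|\le1$ and $\|P^k\phi\|_1\le e^{-k^\theta}$ for all $k\ge0$, and $\epsilon,K>0$, such that
\[
\mu(|S_n\phi|>\epsilon n)\ge\exp\big(-Kn^{\theta/(1+\theta)}\big)\quad\text{for infinitely many }n .
\]
\end{corollary}
\begin{proof}
For $Q=1$ and $\rho(k)=e^{-k^\theta}$ we have $\tau(u)\ge\log^{1/\theta}(1/u)$. Integrating over $[w,\sqrt w]$ with $w=e^{-\ell}$ gives $\Gamma(x,w)\ge\frac\ell4\min\{(\ell/2)^{1/\theta},x\}$. Take $\epsilon=1/C_0$ and $\ell=K'N^{\theta/(1+\theta)}$ with $K'$ large. Then $\Gamma(\epsilon N,w)\ge C_0\epsilon^2N$ for large $N$. Apply Theorem \ref{optimal} with $N_i=2^i$ and $p_i=2^{-i}$ for large $i$.
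\end{proof}

\begin{remark}
The estimates in the proof of Corollary \ref{rates}, items 1--4, are two-sided for small $\epsilon$ and large $N$, so these rates are optimal too. Optimality refers to hypotheses on one observable, as in the theorems of \cite{M,AF,BS}. Hypotheses on a whole algebra of observables can give more, see \cite{DGM}. Lower bounds for martingale differences, which is the case $\rho(1)=0$, were found by Lesigne and Voln\'y \cite{LV}.
\end{remark}

\section{Gibbs-Markov-Young Structures with Optimal Tails}\label{gmy}

In this section $\mathcal M$ is a compact connected Riemannian manifold without boundary, and $\Leb$ is its normalized volume. The map $f$ is a $C^{1+}$ local diffeomorphism, that is, its derivative is invertible and H\"older continuous.

\begin{definition}[GMY structures]\label{defgmy}
A GMY structure consists of a convex ball $\Delta_0$, a countable partition (mod $0$) of $\Delta_0$ into topological balls, and a return time $R\ge1$ which is constant on each of them. The map $F=f^R$ sends each element diffeomorphically onto $\Delta_0$. There are $C,\eta>0$ and $\lambda_0<1$ such that, for $x,y$ in one element and $0\le j\le R(x)$,
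\[
\|DF(x)^{-1}\|\le\lambda_0,\quad\Big|\log\frac{\det DF(x)}{\det DF(y)}\Big|\le Cd(Fx,Fy)^\eta,\quad d(f^jx,f^jy)\le Cd(Fx,Fy).
\]
\end{definition}

These conditions imply those of \cite{Y,BS}. The last one ensures that H\"older functions lift to the tower. The map $F$ has a unique invariant probability $\nu\approx\Leb|_{\Delta_0}$. If $R$ is integrable, the normalization of $\sum_jf^j_*(\nu|_{\{R>j\}})$ is called the measure \emph{generated} by the structure. Young \cite[Theorems 1--3]{Y} proved that if $\gcd\{R\}=1$ and $\Leb(R>n)=O(n^{-\beta-1})$, then this measure is mixing and $\|P^n\phi\|_1=O(n^{-\beta})$ for every H\"older $\phi$ with zero mean.

\begin{theorem}[Converse of Young's theorem]\label{converse}
Let $\mu\ll\Leb$ be an invariant probability, and let $\beta>0$. The following are equivalent.
\begin{enumerate}[(i)]
\item All Lyapunov exponents of $\mu$ are positive, and $\|P^n\phi\|_1=O(n^{-\beta})$ for every $\phi\in C^\infty$ with zero mean.
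\item All Lyapunov exponents of $\mu$ are positive, $\mu$ is mixing, and $\mu(|S_n\phi|>\epsilon n)=O(n^{-\beta})$ for every continuous $\phi$ with zero mean and every $\epsilon>0$.
\item $\mu$ is generated by a GMY structure with $\gcd\{R\}=1$ and $\Leb(R>n)=O(n^{-\beta-1})$.
\end{enumerate}
\end{theorem}

\begin{remark}
The extra power of $n$ comes from Kac's formula. We dominate $R$ by a first return time in the natural extension, so large deviations bound $\sum_{k\ge n}\Leb(R>k)$ and not only $\Leb(R>n)$. The good branches below are a form of hyperbolic times \cite{ABV}. Lemma \ref{nested} adapts the nice sets of Rivera-Letelier \cite{RL} and the nested sets of Pinheiro \cite{Pi}. Inducing times were realized as first returns in an extension by Bruin \cite{Br}.
\end{remark}

Corollary \ref{rates}(1) and approximation by smooth functions show that (i) implies (ii). Young's theorem shows that (iii) implies (i), the exponents being at least $\log(1/\lambda_0)/\int R\,d\nu$. From now on we assume (ii) and prove (iii).

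\subsection{Good branches}

Let $(\hat f,\hat\mu)$ be the natural extension, whose points are full orbits $\hat x=(x_j)_{j\in\mathbb Z}$. Since the exponents are positive, there is $\ell\ge1$ such that the continuous function $\psi:=\ell^{-1}\log\|(Df^\ell)^{-1}\|$ has $\int\psi\,d\mu=-4\lambda<0$. Cut $[0,k)$ into intervals of length $\ell$ and average over the $\ell$ possible offsets. This gives $K\ge1$ with
\[
\|(Df^k)^{-1}\|\le Ke^{S_k\psi}\quad\text{for all }k\ge0 .
\]
The set
\[
\hat Y:=\{\hat x:S_k\psi(x_{-k})<-2\lambda k\text{ for all }k\ge1\}
\]
has positive measure. Otherwise the maximal ergodic theorem for $\hat f^{-1}$ would give $\int(\psi+3\lambda)\,d\mu\ge0$. Periodic points are $\mu$-null, so the support of the law of $x_0$ under $\hat\mu|_{\hat Y}$ contains a non-periodic point $p$.

Fix $k_0$ with $Ke^{-\lambda k_0}\le1/8$, and put $\Lambda=\max\{1,\sup\|Df^{-1}\|\}$. Let $\Delta_0=B(p,r)$ and $B=B(p,4r)$. We take $r$ so small that both balls are convex, that $f^kB\cap B=\emptyset$ for $1\le k<k_0$, and that $\psi$ oscillates by at most $\lambda$ on sets of diameter at most $8rK\Lambda$. Put
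\[
\hat E:=\hat Y\cap\{x_0\in\Delta_0\},\qquad\kappa:=\hat\mu(\hat E)>0 .
\]

As $f$ is a covering map, every inverse branch $g$ of $f^n$ is defined on all of $B$, and $gB$ is a component of $f^{-n}B$. We call $n$ the \emph{order} of $g$ and write $g_k=f^{n-k}\circ g$. The branch is \emph{good} if
\[
S_k\psi(g_ky)\le-\lambda k\quad\text{for all }y\in B,\ 1\le k\le n .
\]
The identity is the good branch of order $0$. A good branch has $\|Dg_k\|\le Ke^{-\lambda k}$, and summing along the orbit shows that $\log|\det Dg|$ is H\"older with a uniform constant. In particular there is $K_1$ such that, for all good $g$ and all $A,A'\subseteq B$ with $\Leb A'>0$,
\begin{equation}\label{dist}
K_1^{-1}\frac{\Leb A}{\Leb A'}\le\frac{\Leb gA}{\Leb gA'}\le K_1\frac{\Leb A}{\Leb A'} .
\end{equation}
The definition and the choice of $r$ also give the following.
\begin{enumerate}[(G1)]
\item If $g$ is good, then so is every $g_k$.
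\item If $g,g'$ are good and $g'B\subseteq B$, then $g\circ g'$ is good.
\item If $g$ is good, has positive order, and $gB$ meets $B$, then its order is at least $k_0$. Hence $\|Dg\|\le1/8$ and $\diam gB\le r$.
\end{enumerate}

Let $\hat G$ be the set of $\hat x$ with $x_0\in B$ such that, for every $n$, the branch of order $n$ sending $x_0$ to $x_{-n}$ is good.

\begin{lemma}\label{density}
$\hat E\subseteq\hat G$, and there is $c_1>0$ such that $\hat\mu(\hat G\cap\{x_0\in A\})\ge c_1\Leb A$ for all Borel sets $A\subseteq B$.
\end{lemma}
\begin{proof}
Let $\hat x\in\hat E$, let $g_j$ be the branches along $\hat x$, and suppose that $g_{k-1}$ is good. Then $\diam g_jB\le8rK\Lambda$ for $j\le k$, so $\psi(g_jy)\le\psi(x_{-j})+\lambda$ for $y\in B$. Hence $g_k$ is good, and induction proves the inclusion.

Given $\delta>0$, take a continuous $h\ge0$ within $\delta$ of $d\mu/d\Leb$ in $L^1(\Leb)$. For large $n$, the oscillation of $h$ on $gB$ is at most $\delta$ for all good $g$ of order $n$. Summing over these $g$ and using (\ref{dist}), we get
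\[
\sum_g\mu(gA)\ge\sum_g\Leb(gA)\inf_{gB}h-\delta\ge\frac{\Leb A}{K_1\Leb B}\Big(\sum_g\mu(gB)-2\delta\Big)-\delta .
\]
Here $\sum_g\mu(gB)\ge\hat\mu(\hat G)\ge\kappa$. By (G1), the left side decreases to $\hat\mu(\hat G\cap\{x_0\in A\})$ as $n\to\infty$. Now let $\delta\to0$.
\end{proof}

\subsection{Hitting times in the natural extension}

\begin{lemma}\label{hit}
$\hat\mu\{\hat x:\hat f^t\hat x\notin\hat E\text{ for all }1\le t\le n\}=O(n^{-\beta})$.
\end{lemma}
\begin{proof}
Put $\delta=\lambda\kappa/10$. By the ergodic theorem there is $L$ such that the continuous function $\Psi:=(S_L\psi/L+3\lambda)^+$ has $\int\Psi\,d\mu<\delta/2$. Fix an integer $m\ge2L\|\psi\|_\infty/\lambda$. Since $S_k\psi\le S_k\Psi-3\lambda k+L\|\psi\|_\infty$,
\begin{equation}\label{bad}
k>m\ \text{ and }\ S_k\psi(x)\ge-2\lambda k\quad\Longrightarrow\quad S_k\Psi(x)\ge\lambda k/2 .
\end{equation}
The set
\[
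U:=\{x:f^mx\in\Delta_0,\ S_k\psi(f^{m-k}x)<-2\lambda k\text{ for }1\le k\le m\}
\]
is open, and $\mu(U)\ge\kappa$. Consider two properties of $\hat x$:
\begin{enumerate}[(P1)]
\item $x_{t-m}\in U$ for at least $\kappa n/2$ times $t\in[1,n]$;
\item $\sum_{n-k\le j<n}\Psi(x_j)\le\delta k$ for all $k\ge n$.
\end{enumerate}
Property (P1) fails with probability $O(n^{-\beta})$, by (ii) applied to a continuous $\chi\le\one_U$ with $\int\chi\,d\mu>\kappa/2$. If (P2) fails, then for some $i\ge0$ the sum with $k=2^in$ exceeds $\delta k/2$, because $\Psi\ge0$. By (ii), this has probability $O(\sum_i(2^in)^{-\beta})=O(n^{-\beta})$.

Assume (P1) and (P2). Call $t\in[1,n]$ \emph{exceptional} if $x_{t-m}\in U$ but $\hat f^t\hat x\notin\hat E$. By (\ref{bad}), such a $t$ has an interval $[t-k,t)$ on which $\sum\Psi(x_j)\ge\lambda k/2$. By (P2), $\lambda k/2\le\delta(n+k)$. So $k\le n$, and the interval lies in $[-n,n)$.

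Select the interval of the largest exceptional time $t$, then that of the largest exceptional time not exceeding $t-k$, and so on. The selected intervals are disjoint, and the number of exceptional times is at most their total length. This length is at most
\[
\frac2\lambda\sum_{-n\le j<n}\Psi(x_j)\le\frac{4\delta n}\lambda<\frac{\kappa n}2 .
\]
So one of the times in (P1) is not exceptional, and at that time $\hat f^t\hat x\in\hat E$.
\end{proof}

\subsection{A nested domain and its return time}

Let $\Delta$ be the connected component containing $\Delta_0$ of the open set $\bigcup_{g\text{ good}}g\Delta_0$. Let $\mathcal R$ be the set of good branches $g$ of positive order for which $g\Delta$ meets $\Delta$.

\begin{lemma}\label{nested}
$\Delta\subseteq B(p,2r)$, and every $g\in\mathcal R$ satisfies $g\Delta\subseteq\Delta$ and $gB\subseteq B$.
\end{lemma}
\begin{proof}
Define $\Delta^n$ like $\Delta$, using only orders at most $n$. Then $\Delta=\bigcup_n\Delta^n$ and $\Delta^0=\Delta_0$. We show by induction that $\Delta^n\subseteq B(p,2r)$.

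Consider the union of the sets $g\Delta_0$ with $g$ good and of order in $[1,n]$. Let $V$ be a component of this union which meets $\Delta_0$. Among the branches with $g\Delta_0\subseteq V$, take one of least order $k$. The set $f^kV$ is connected and contains $\Delta_0$, so by (G1) it lies in $\Delta^{n-k}\subseteq B$. As $V$ is connected and meets $gB$, it lies in $gB$. By (G3), $\diam V\le r$. Since $\Delta^n$ is the union of $\Delta_0$ and such components, the induction is complete.

By (G3), a good branch $g'$ for which $g'B$ meets $\Delta$ has $g'B\subseteq B$. Now $\Delta$ is a union of sets $g'\Delta_0$ with such $g'$. By (G2), for $g\in\mathcal R$ the set $g\Delta$ is a connected union of sets $gg'\Delta_0$ with $gg'$ good. It meets $\Delta$, so it lies in $\Delta$.
\end{proof}

Suppose that $g,g'\in\mathcal R$ have orders $n\le n'$ and that $g\Delta$ meets $g'\Delta$. If $n=n'$, then $g=g'$. Otherwise $g'':=f^n\circ g'$ belongs to $\mathcal R$, and $g'=g\circ g''$ because these two branches agree at a point. In particular $g'\Delta\subseteq g\Delta$.

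So the maximal sets $g\Delta$, $g\in\mathcal R$, are disjoint. On each of them let $R_1$ be the order of $g$, and put $R_1=\infty$ elsewhere in $\Delta$. The map $F_1=f^{R_1}$ sends each maximal set onto $\Delta$, and its cylinders are exactly the sets $g\Delta$ with $g\in\mathcal R$.

\begin{lemma}\label{kac}
$\Leb(x\in\Delta:R_1(x)>n)=O(n^{-\beta-1})$, and $\mathcal R$ contains branches of all large orders.
\end{lemma}
\begin{proof}
Let $\hat R$ be the first return time of $\hat f$ to $\hat\Delta:=\hat G\cap\{x_0\in\Delta\}\supseteq\hat E$. If $\hat x$ and $\hat f^n\hat x$ both lie in $\hat\Delta$, then the branch of order $n$ sending $x_n$ to $x_0$ belongs to $\mathcal R$. Since $\hat\mu$ is mixing, this proves the second assertion. It also shows that $R_1(x_0)\le\hat R(\hat x)$ on $\hat\Delta$.

The sets $\hat f^k(\hat\Delta\cap\{\hat R>k\})$, $k\ge n$, are disjoint. Their points satisfy $\hat f^{-j}\hat x\notin\hat\Delta$ for $0\le j<n$. By Lemmas \ref{density} and \ref{hit},
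\[
c_1n\Leb(R_1>2n)\le c_1\sum_{k\ge n}\Leb(R_1>k)\le\sum_{k\ge n}\hat\mu\big(\hat\Delta\cap\{\hat R>k\}\big)=O(n^{-\beta}).\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{converse}}

It remains to replace $\Delta$ by the ball $\Delta_0$. We induce twice more, using the following lemma.

\begin{lemma}\label{stop}
Let $F_*=f^{R_*}:\Delta\to\Delta$ be a full-branch map with inverse branches in $\mathcal R$, and let $\Leb(R_*>n)=O(n^{-\beta-1})$. Let $\sigma:\Delta\to\mathbb N$ be such that each set $\{\sigma>j\}$ lies in a union $V_j$ of $j$-cylinders of $F_*$ with $\Leb V_j=O(\vartheta^j)$, where $\vartheta<1$. Then
\[
\Leb\Big(\sum_{j<\sigma}R_*\circ F_*^j>n\Big)=O(n^{-\beta-1}).
\]
\end{lemma}
\begin{proof}
If the sum exceeds $n$ at $x$, then for some $j\ge0$ we have $x\in V_j$ and $R_*(F_*^jx)>n/(2(j+1)^2)$. By (\ref{dist}), the measure of this event is $O(\vartheta^j(j+1)^{2\beta+2}n^{-\beta-1})$. Now sum over $j$.
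\end{proof}

Let $\sigma(x)$ be the least $k\ge1$ such that the $k$-cylinder of $F_1$ containing $x$ misses $\partial\Delta_0$. By (G3), $k$-cylinders have diameter $O(8^{-k})$. So $\{\sigma>k\}$ is a union of $k$-cylinders of total measure $O(8^{-k})$. The cylinders at which we stop partition $\Delta$ (mod $0$). They are connected, so each lies in $\Delta_0$ or is disjoint from it.

Their diameters are at most $r$, so at least two of them, say $g\Delta$ and $g'\Delta$, lie in $\Delta_0$. By Lemma \ref{kac} there are $\gamma,\gamma'\in\mathcal R$ such that the orders of $g\gamma$ and $g'\gamma'$ differ by one. Redefine $\sigma$ on $g\Delta$ and on $g'\Delta$ to be the depths of the cylinders $g\gamma\Delta$ and $g'\gamma'\Delta$, respectively. This changes only finitely many of the sets $\{\sigma>k\}$. By Lemma \ref{stop}, $F_2:=F_1^\sigma$ is a full-branch map of $\Delta$ whose return time has tail $O(n^{-\beta-1})$. Moreover, $\Delta_0$ is a union (mod $0$) of $1$-cylinders of $F_2$.

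Let $T\ge1$ be the first entry time of $F_2$ into $\Delta_0$. The set $\{T>j\}$ lies in
\[
\{x\in\Delta:F_2^ix\notin\Delta_0\text{ for }1\le i<j\}.
\]
This is a union of $j$-cylinders, and its measure is exponentially small by (\ref{dist}). By Lemma \ref{stop}, the map $F:=F_2^T=f^R$ on $\Delta_0$ has $\Leb(R>n)=O(n^{-\beta-1})$.

The inverse branches of $F$ are restrictions to $\Delta_0$ of elements of $\mathcal R$, and their images partition $\Delta_0$ (mod $0$). They are good, so Definition \ref{defgmy} holds with $\lambda_0=1/8$. They include $g\gamma$ and $g'\gamma'$, so $\gcd\{R\}=1$. Finally, $\Leb|_{\Delta_0}\ll\mu$ by Lemma \ref{density}. Hence the generated measure is absolutely continuous with respect to $\mu$, and by ergodicity it equals $\mu$. This proves (iii). \qed

\begin{thebibliography}{99}

\bibitem{AF} R.~Aimino and J.~M. Freitas. Large deviations for dynamical systems with stretched exponential decay of correlations. arXiv:1812.09742.

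\bibitem{ABV} J.~F. Alves, C.~Bonatti and M.~Viana. SRB measures for partially hyperbolic systems whose central direction is mostly expanding. \emph{Invent. Math.} 140 (2000).

\bibitem{AFLV} J.~F. Alves, J.~M. Freitas, S.~Luzzatto and S.~Vaienti. From rates of mixing to recurrence times via large deviations. \emph{Adv. Math.} 228 (2011), 1203--1236.

\bibitem{AMM} J.~F. Alves, J.~S. Matias and I.~Melbourne. Martingale methods for maximal large deviations and Young towers. arXiv:2605.05968.

\bibitem{BeS} C.~Bennett and R.~Sharpley. \emph{Interpolation of Operators}. Academic Press, 1988.

\bibitem{Br} H.~Bruin. Induced maps, Markov extensions and invariant measures in one-dimensional dynamics. \emph{Comm. Math. Phys.} 168 (1995).

\bibitem{BS} L.~Bunimovich and Y.~Su. Maximal large deviations and slow recurrences in weakly chaotic systems. arXiv:2208.03603.

\bibitem{DD} J.~Dedecker and P.~Doukhan. A new covariance inequality and applications. \emph{Stochastic Process. Appl.} 106 (2003).

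\bibitem{DGM} J.~Dedecker, S.~Gou\"ezel and F.~Merlev\`ede. Large and moderate deviations for bounded functions of slowly mixing Markov chains. arXiv:1607.06224.

\bibitem{DM} J.~Dedecker and F.~Merlev\`ede. Convergence rates in the law of large numbers for Banach-valued dependent variables. \emph{Theory Probab. Appl.} 52 (2008).

\bibitem{G} A.~M. Garsia. A simple proof of E.~Hopf's maximal ergodic theorem. \emph{J. Math. Mech.} 14 (1965).

\bibitem{LV} E.~Lesigne and D.~Voln\'y. Large deviations for martingales. \emph{Stochastic Process. Appl.} 96 (2001).

\bibitem{M} I.~Melbourne. Large and moderate deviations for slowly mixing dynamical systems. \emph{Proc. Amer. Math. Soc.} 137 (2009), 1735--1741.

\bibitem{Pi} V.~Pinheiro. Expanding measures. arXiv:0811.2545.

\bibitem{Rio} E.~Rio. \emph{Th\'eorie asymptotique des processus al\'eatoires faiblement d\'ependants}. Springer, 2000.

\bibitem{RL} J.~Rivera-Letelier. A connecting lemma for rational maps satisfying a no-growth condition. \emph{Ergodic Theory Dynam. Systems} 27 (2007).

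\bibitem{Y} L.-S. Young. Recurrence times and rates of mixing. \emph{Israel J. Math.} 110 (1999), 153--188.

\end{thebibliography}

\end{document}
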